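\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}
\usepackage[hmargin=3cm, vmargin=2.4cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand*{\lr}[1]{\langle {#1}\rangle}
\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\CH{\operatorname{CH}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand{\mo}{\smallsetminus}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\GG{\mathbb{G}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\MM{\mathscr{M}}
\newcommand\UU{\mathscr{U}}
\newcommand\Sy{\mathfrak{S}}
\newcommand\un{\mathbf{1}}

\begin{document}
\title{Voisin's conjecture for fibrations in mirror Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
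\begin{abstract}
We prove Voisin's conjecture on products of $0$-cycles for every non-constant pull-back to a curve of the mirror quintic family, and more generally of the mirror family of a Calabi-Yau complete intersection in projective space. The dimension and the geometric genus are arbitrary.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $r\geq 2$. For $0$-cycles $a_1,\ldots,a_k$ on $X$, we put
\[a_1\wedge\cdots\wedge a_k:=\sum_{\sigma\in\Sy_k}\sgn(\sigma)^{r+1}\,a_{\sigma(1)}\times\cdots\times a_{\sigma(k)}\ \in \CH_0(X^k)\,.\]
Suppose that $H^0(X,\Omega^i_X)=0$ for $2\leq i<r$, and that the $a_i$ have degree $0$ and trivial Albanese class. \emph{Voisin's conjecture} predicts that $a_1\wedge\cdots\wedge a_k=0$ as soon as $k>p_g(X)$ (see \cite{V1} and \cite[\S 4.3.5.2]{V3}). It is a consequence of the Bloch-Beilinson conjectures, and it implies that $\bigwedge^kH^r(X,\Q)$ is supported on a divisor of $X^k$, an instance of the generalized Hodge conjecture.

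For surfaces with $p_g=0$ this is Bloch's conjecture, of which a proof has been announced in \cite{O}. For $p_g>0$ the conjecture has been checked for special K3 surfaces \cite{V1, L1, BL}, for some Calabi-Yau varieties of higher dimension \cite{BLP, L2, LV}, and in a suitable form for abelian varieties \cite{Vi}. Most of these results use a relation with curves or abelian varieties, or the finite-dimensionality of the motive. For Calabi-Yau hypersurfaces, a conditional proof is given in \cite{V2}.

Here we prove the conjecture for the varieties obtained by pulling back the mirror family of a Calabi-Yau complete intersection along an arbitrary covering $B\rightarrow\P^1$, for instance for fourfolds fibered in mirror quintics. No finite-dimensionality is used. We view the points of a cover $Y$ of $X$ as difference operators of order $1$. The product of $k$ such operators can be factored in $k!$ ways, and we show that the corresponding exterior products in $\CH_0(Y^k)$ are all equal. The problem thus descends to a quotient of $Y^k$ by finite groups of birational transformations, which turns out to be uniruled when $k>p_g(X)$.

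Killing cycles by means of a uniruled finite quotient is the method of \cite{IM} for $0$-cycles and of \cite{BS} for $1$-cycles. The two birational actions of symmetric groups that we use are forms of the geometric $R$-matrix \cite{BeK, KNY, Ve}; such actions were applied to exponential sums in \cite{BrK}.

\medskip
\section{Main result}
We fix integers $e=e_1\geq\ldots\geq e_\ell\geq 2$, with $r:=\sum(e_a-1)\geq 2$. The mirror family of the Calabi-Yau complete intersections of type $(e_1,\ldots,e_\ell)$ is given birationally by the equations
\begin{equation}\label{mirror}
x_{a,1}+\ldots+x_{a,e_a}=e_a\quad(1\leq a\leq\ell)\ ,\qquad \prod_{a,i}x_{a,i}=t\ .
\end{equation}
Its members have dimension $n:=r-1$. The mirror quintic is the case $\ell=1$, $e=5$.

Let $B$ be a smooth projective curve of genus $g$, and $\varphi:B\rightarrow\P^1$ a morphism of degree $d\geq 1$. For a projective variety $X$ over $B$, we denote by $A(X)$ the kernel of $\CH_0(X)\rightarrow\CH_0(B)$; it contains the cycles of degree $0$ with trivial Albanese class.

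\begin{thm}
Let $X\rightarrow B$ be a smooth projective model of the variety defined by \eqref{mirror} with $t=\varphi(b)$, $b\in B$. For $k>p_g(X)$ and $a_1,\ldots,a_k\in A(X)$, we have $a_1\wedge\cdots\wedge a_k=0$ in $\CH_0(X^k)$.
\end{thm}

Until the last step of the proof, Chow groups are taken with complex coefficients. If $b$ is a pole of $\varphi$, we denote its order by $o_b$; we put
\[c_b:=\lceil o_b/e\rceil\ ,\qquad \lambda:=\sum_b c_b\ .\]

Let $m=(m_1,\ldots,m_r)$ be the sequence formed of $\ell$ blocks, the $a$-th block having $e_a-1$ terms equal to $e_a$. Put $\GG:=(\CC^*)^r$ and $G:=\prod\mu_{m_j}\subset\GG$; for $v\in\GG$ we write $v^m:=(v_j^{m_j})$. Let $Y_0\subset(\P^1)^r\times B$ be the irreducible hypersurface
\[\prod_{j=1}^r(1-v_j^{m_j})=\varphi(b)\ ,\]
and let $Y\rightarrow Y_0$ be a $G$-equivariant resolution which is an isomorphism over the smooth locus. We say that a character $\chi=(\chi_1,\ldots,\chi_r)$ of $G$ is \emph{regular} if no $\chi_j$ is trivial.

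Consider the polynomial $\prod(1-v_jZ)$, where $j$ runs over the $a$-th block. Its values at the $e_a$-th roots of unity have sum $e_a$ and product $\prod(1-v_j^{e_a})$. Taking them as the $x_{a,i}$ defines a rational map $\pi:Y\dashrightarrow X$, which is birationally the quotient by the permutations of the $v_j$ inside each block. (This is a geometric form of the Gauss multiplication formula, cf.\ \cite{A, T}.)

\begin{lem}\label{red}
$a)$ $A(Y)$ is the sum of the eigenspaces $A(Y)^\chi$ with $\chi$ regular.

$b)$ Let $\chi$ be a regular character whose components in each block are distinct. Then $\pi_*:A(Y)^\chi\rightarrow A(X)$ is surjective.
\end{lem}
\pr If a finite group acts birationally on $Y$ over $B$, with quotient birational to $\P^{n}\times B$, it has no nonzero invariant in $A(Y)$. This applies to $\mu_{m_j}$, since the equation can be solved for $v_j^{m_j}$. This gives $a)$.

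It applies also, for $i\neq j$ in the $a$-th block, to the dihedral group generated by the transposition $\tau$ of $v_i,v_j$ and the maps $(v_i,v_j)\mapsto(\zeta v_i,\zeta^{-1}v_j)$, $\zeta\in\mu_{e_a}$: the invariants are $v_iv_j$ and $v_i^{e_a}+v_j^{e_a}$, and the equation can be solved for the latter. If $\psi$ is a character with $\psi_i=\psi_j$ and $z\in A(Y)^\psi$, we get $z+\tau_*z=0$, hence $\pi_*z=0$. The remaining regular characters are obtained from $\chi$ by permutations inside the blocks, so their eigenspaces have the same image under $\pi_*$. Since $\pi_*:A(Y)\rightarrow A(X)$ is surjective, $b)$ follows.\qed

\medskip
From now on $\chi$ is a character as in $b)$. For $y\in Y$ we put $\lr{y}:=\sum_{\zeta\in G}\chi(\zeta)^{-1}[\zeta y]$. These classes span $A(Y)^\chi$, and $\lr{\zeta y}=\chi(\zeta)\lr{y}$.

\begin{lem}\label{bord}
$a)$ Let $y\in Y$ lie over $(v,b)\in Y_0$, with $\varphi(b)\neq 1,\infty$. If $\varphi(b)=0$, or if some $v_j$ is $0$ or $\infty$, then $\lr{y}=0$.

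$b)$ For $b$ general, every regular character occurs in $H^0(Y_b,K_{Y_b})$.
\end{lem}
\pr Write the equation of $Y_0$ in homogeneous coordinates, and consider a point with $\varphi(b)\neq1,\infty$. If the two sides do not vanish there, $Y_0$ is smooth at that point. Otherwise the equation takes the form $z_1\cdots z_p=z'$ in suitable analytic coordinates, where $z'$ is a monomial in the other coordinates. This is a Gorenstein toric singularity, so it is canonical. Therefore the fiber of $Y\rightarrow Y_0$ at such a point is rationally chain connected \cite[Corollary 1.5]{HM}, and $[y]$ depends only on $(v,b)$. If $v_j=0$ or $\infty$, the class $[y]$ is thus fixed by $\mu_{m_j}$, and $\lr{y}=0$.

If $\varphi(b)=0$, the point $(v,b)$ lies on a component $\{v_j=\zeta\}\cong(\P^1)^{n}$ of the fiber of $Y_0$ over $b$. As $Y_0$ is generically smooth along this component, its proper transform is a rational variety, stable under $\mu_{m_i}$ for $i\neq j$. So $[y]$ is fixed by $\mu_{m_i}$, and $a)$ is proved.

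The general fiber of $Y_0\rightarrow B$ has canonical singularities for the same reason. Hence the residues of the forms $\prod v_j^{i_j-1}dv_j\big/\bigl(\prod(1-v_j^{m_j})-\varphi(b)\bigr)$, for $0<i_j<m_j$, are holomorphic on $Y_b$. This gives $b)$.\qed

\medskip
We now introduce difference operators. They act on sequences $\xi=(\xi_j)_{j\in\Z}$, and their coefficients are always periodic in $j$ with period $r$. The \emph{$j$-th row} of an operator $M$ is the linear form $\xi\mapsto(M\xi)_j$. Let $\un$ be the constant sequence equal to $1$, and let $\MM=\MM_k$ be the affine space, of dimension $rk$, of the operators
\[(M\xi)_j=\sum_{i=0}^kM_i(j)\,\xi_{j-i}\qquad\mbox{with}\quad M\un=\un\ .\]
For $T\in\CC^*$, such an operator preserves the $r$-dimensional space $E_T$ of sequences with $\xi_{j+r}=T\xi_j$. The determinant $\det(M\,|\,E_T)$ is a polynomial of degree $\leq k$ in $T^{-1}$; the values of $T$ where it vanishes are the \emph{roots} of $M$.

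Let $\UU:=(\CC\mo\{0,1\})^r$. For $u\in\UU$, we define $L(u)\in\MM_1$ and $t(u)\in\CC^*$ by
\[(L(u)\xi)_j=\frac{\xi_j-(1-u_j)\,\xi_{j-1}}{u_j}\ ,\qquad t(u)=\prod_{j=1}^r(1-u_j)\ .\]
The kernel of $L(u)$ is a line, which lies in $E_{t(u)}$ and determines $u$. If $M=L(u^{(1)})\cdots L(u^{(k)})$ and $t_\alpha:=t(u^{(\alpha)})$, we have
\begin{equation}\label{det}
M_0(j)^{-1}=\prod_\alpha u^{(\alpha)}_j\ ,\qquad\det(M\,|\,E_T)=\prod_{j=1}^rM_0(j)\cdot\prod_\alpha(1-t_\alpha/T)\ .
\end{equation}

\begin{lem}\label{fact}
A general $M\in\MM$ has $k$ distinct roots. For each ordering $(t_1,\ldots,t_k)$ of these roots, there is a unique factorization $M=L(u^{(1)})\cdots L(u^{(k)})$ with $t(u^{(\alpha)})=t_\alpha$.
\end{lem}
\pr Consider a factorization where the $t_\alpha$ are distinct. The kernel of $M$ in $E_{t_k}$ is a line, so it is the kernel of $L(u^{(k)})$. This determines $u^{(k)}$, and uniqueness follows by induction. The product map $\UU^k\rightarrow\MM$ is therefore generically finite, hence dominant.

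It remains to exchange two consecutive factors. Let $M=L(u)L(u')$, with $(u,u')$ general, and let $\xi$ span the kernel of $L(u)$. The kernel of $M$ in $E_{t(u)}$ is spanned by $\tilde\xi:=(L(u')\,|\,E_{t(u)})^{-1}\xi$. When $u'$ tends to $(1,\ldots,1)$, $L(u')$ tends to the identity and $\tilde\xi$ tends to $\xi$. So in general $\tilde\xi_j\neq0$ and $\tilde\xi_j\neq\tilde\xi_{j-1}$ for all $j$, which means that $L(\tilde u)\tilde\xi=0$ for some $\tilde u\in\UU$ with $t(\tilde u)=t(u)$. Divide $M$ on the right by $L(\tilde u)$. The remainder has order $0$ and kills $\tilde\xi$, so it is zero. The quotient fixes $\un$ and its two coefficients vanish nowhere, so we get
\begin{equation}\label{R}
L(u)L(u')=L(\tilde u')L(\tilde u)\ ,\qquad t(\tilde u)=t(u)\ ,\quad t(\tilde u')=t(u')\ .
\end{equation}
The map $(u,u')\mapsto(\tilde u',\tilde u)$ preserves the product, hence is dominant, and the process can be iterated.\qed

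\medskip
The next lemma is the main point: up to sign, the exchange \eqref{R} has no effect on $0$-cycles.

\begin{lem}\label{ech}
Let $(u,u')\in\UU^2$ be general, and let $\tilde u,\tilde u'$ be as in \eqref{R}. Let $y=(v,b)$, $y'=(v',b')$, $\tilde y=(\tilde v,b)$, $\tilde y'=(\tilde v',b')$ be points of $Y$ such that $v,v',\tilde v,\tilde v'$ have $m$-th powers $u,u',\tilde u,\tilde u'$, and $\tilde v\tilde v'=vv'$. Then
\[\lr{\tilde y}\times\lr{\tilde y'}=(-1)^n\,\lr{y}\times\lr{y'}\quad\mbox{in }\ \CH_0(Y\times Y)\ .\]
\end{lem}
\pr We will pull back a decomposition of the diagonal of the smooth variety of dimension $2n$
\[H:=\Bigl\{(w,\beta)\in\GG\times\P^n\ \Big|\ \sum_j\beta_j(w_j^{m_j}-1)=0\Bigr\}\ .\]
The group $G$ acts on $H$ through the first factor. Let $\Gamma_\zeta\subset H\times H$ be the graph of $\zeta\in G$, and let $\Pi_\zeta:=\{\zeta\}\times\P^n\subset H$. We claim that, in $\CH_{2n}(H\times H)$,
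\begin{equation}\label{diag}
\sum_\zeta\chi(\zeta)^{-1}[\Gamma_\zeta]=(-1)^n\sum_{\zeta,\zeta'}\chi(\zeta)\chi(\zeta')^{-1}[\Pi_\zeta\times\Pi_{\zeta'}]\ .
\end{equation}
Indeed $H^{\mathrm o}:=H\mo\bigcup\Pi_\zeta$ is a projective bundle over $\GG\mo G$. So for any variety $V$ the group $\CH(H^{\mathrm o}\times V)$ is generated by $\CH(V)$ and the powers of the hyperplane class of $\P^n$, and $G$ acts trivially on it. By the localization sequence, the eigenspace of $\CH(H\times V)$ for a nontrivial character comes from $\bigoplus_\zeta\CH(\Pi_\zeta)\otimes\CH(V)$. We apply this with $V=H$, then to the second factor with $V$ a point. For dimension reasons, the left hand side of \eqref{diag} is $\kappa$ times the sum on the right, for some $\kappa\in\CC$. The normal bundle of $\Pi_1$ in $H$ is the kernel of a surjection $\O^r\rightarrow\O(1)$, so $(\Pi_1\cdot\Pi_1)=(-1)^n$. Intersecting with $\Pi_1\times\Pi_1$ gives $\kappa=(-1)^n$, as claimed.

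For $t\in\CC^*$, let $V_t:=\{v\in\GG\ |\ \prod(1-v_j^{m_j})=t\}$; it is smooth of dimension $n$. We define a morphism $\mu:V_t\times V_t\rightarrow H$ as follows. Given $(v,\hat v)$, put $u=v^m$, $\hat u=\hat v^m$, and let $\xi,\hat\xi\in E_t$ span the kernels of $L(u),L(\hat u)$. The sequences $\hat\xi_j/\xi_j$ and $\beta_j:=\hat u_j\hat\xi_{j-1}/\xi_j$ are periodic. Writing $c(x):=(1-x)/x$, we have
\begin{equation}\label{beta}
\beta_j\Bigl(\frac{u_j}{\hat u_j}-1\Bigr)=\frac{\hat\xi_j}{\xi_j}-\frac{\hat\xi_{j-1}}{\xi_{j-1}}\ ,\qquad\frac{\beta_j}{\beta_{j-1}}=\frac{\hat u_j}{u_j}\cdot\frac{c(\hat u_{j-1})}{c(u_j)}\ .
\end{equation}
By the first equality, $\mu(v,\hat v):=(v/\hat v,\beta)$ belongs to $H$.

Now let $v,v'$ be as in the statement, with $t=t(u)$ and $t'=t(u')$. Consider
\[f:V_t\times V_{t'}\rightarrow H\times H\ ,\qquad f(\hat v,\hat v')=\bigl(\mu(v,\hat v),\,\mu(\hat v',v')\bigr)\ .\]
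The scheme $f^{-1}(\Pi_\zeta\times\Pi_{\zeta'})$ is the reduced point $(\zeta^{-1}v,\zeta'v')$. By \eqref{beta}, $f^{-1}(\Gamma_\zeta)$ is defined by
\[\hat v\hat v'=\zeta vv'\qquad\mbox{and}\qquad c(u_j)\,c(u'_{j-1})=c(\hat u'_j)\,c(\hat u_{j-1})\quad\mbox{for all }j\,.\]
The $m$-th power of the first equation says that $L(u)L(u')$ and $L(\hat u')L(\hat u)$ have the same coefficient $M_0$, and the second that they have the same $M_2$. As both operators fix $\un$, this amounts to their equality. The product map is \'etale at $(\tilde u',\tilde u)$, since this point is general. So by Lemma \ref{fact}, $f^{-1}(\Gamma_\zeta)$ consists of the reduced points $(\zeta_1\tilde v,\zeta_2\tilde v')$ with $\zeta_1\zeta_2=\zeta$.

Applying $f^*$ to \eqref{diag} therefore gives the required relation in $\CH_0(V_t\times V_{t'})$. In $\CH_0(Y_b\times Y_{b'})$, it holds up to a combination of points $(y_1,y_2)$ with $y_1\notin V_t$ or $y_2\notin V_{t'}$. We push forward to $Y\times Y$ and project onto the eigenspace of $(\chi,\chi)$; these extra terms disappear by Lemma \ref{bord}\,$a)$.\qed

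\medskip
Put $h:=e-1$, the length of the first block. We need an action of $\Sy_h$ on $\MM$. Let $\MM'\supset\MM$ be the space of operators fixing $\un$ whose $j$-th row involves only $\xi_{j-k},\ldots,\xi_{\max(j,h)}$, for $1\leq j\leq r$. For $M\in\MM'$, let $C(M)$ be the $h\times h$ matrix formed by the coefficients of $\xi_1,\ldots,\xi_h$ in the rows $1,\ldots,h$. Then $M$ is in $\MM$ if and only if $C(M)$ is lower triangular.

Let $Q$ be an invertible upper triangular $h\times h$ matrix fixing $(1,\ldots,1)$. We view it as a periodic operator which acts on $(\xi_1,\ldots,\xi_h)$ and fixes $\xi_{h+1},\ldots,\xi_r$. For $M\in\MM'$ the operator $QMQ^{-1}$ is in $\MM'$; we call it a \emph{conjugate} of $M$. It has the same determinant on $E_T$, and $C(QMQ^{-1})=QC(M)Q^{-1}$. Let $M\in\MM$ be such that $M_0(1),\ldots,M_0(h)$ are distinct. We have:

\smallskip
(i) \emph{A conjugate of $M$ which lies in $\MM$ is determined by the order of the diagonal entries of its matrix $C$.} Indeed the matrix $Q$ relating two conjugates with the same diagonal must be lower triangular, hence diagonal, hence the identity.

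(ii) \emph{Any $M'\in\MM'$ close to $M$ has a conjugate in $\MM$ close to $M$.} Indeed $C(M')$ has a stable flag close to that of $C(M)$, so it is made lower triangular by an upper triangular matrix close to the identity. We rescale the rows of this matrix so that it fixes $(1,\ldots,1)$.

\smallskip
For $M$ general and $1\leq j<h$, let $\left(\begin{smallmatrix}x&0\\ y&z\end{smallmatrix}\right)$ be the submatrix of $C(M)$ with indices $j,j+1$. Conjugation by $\left(\begin{smallmatrix}s&1-s\\ 0&1\end{smallmatrix}\right)$, with $s=y/(y+z-x)$, replaces it by $\left(\begin{smallmatrix}z&0\\ y/s&x\end{smallmatrix}\right)$, and defines a birational involution of $\MM$. By (i) these involutions generate a birational action of $\Sy_h$ on $\MM$, which permutes $M_0(1),\ldots,M_0(h)$ and preserves the other $M_0(j)$ and the roots.

We will construct rational curves by moving a single row. Let $R$ be the space of linear forms in $\xi_{1-k},\ldots,\xi_h$. Given $M\in\MM$ and $\rho\in R$, let $M_\rho$ be the periodic operator obtained from $M$ by replacing the first row by $\rho$. We put
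\[\delta(\rho):=\Bigl(\det(M_\rho\,|\,E_T)\ ,\ \det\bigl(C(M_\rho)-S\operatorname{diag}(\rho(\un),1,\ldots,1)\bigr)\prod_{h<j\leq r}M_0(j)\Bigr)\ .\]
This is a linear map from $R$ to the space $R'$ of pairs of polynomials with the same constant term, the first of degree $\leq k$ in $T^{-1}$, the second of degree $\leq h$ in $S$.

\begin{lem}\label{lin}
For $M$ general, $\delta$ is an isomorphism of $R$ onto a hyperplane of $R'$.
\end{lem}
\pr Since $\dim R=k+h=\dim R'-1$, we have to prove that $\delta$ is injective. Suppose $\delta(\rho)=0$. The coefficient of $S^h$ gives $\rho(\un)=0$. Expanding the second determinant along its first row, we find that the first row of $C(M_\rho)$ kills $(C(M)-S)^{-1}\varepsilon$, where $\varepsilon$ is the first basis vector. For $M$ general $\varepsilon$ is a cyclic vector of $C(M)$, as one sees by taking $C(M)$ bidiagonal. So $\rho$ involves only $\xi_{1-k},\ldots,\xi_0$.

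Let $\rho_j$ $(j\in\Z)$ be the rows of $M$. We claim that $\rho_2,\ldots,\rho_r$ are independent on $E_t$ for every $t\in\CC^*$. This is clear if $t$ is not a root. Write $M=L_1\cdots L_k$ as in Lemma \ref{fact}, and let $t=t_\alpha$. On $E_t$ the rows $1,\ldots,r$ of $L_\alpha$ satisfy a single linear relation, given by a row vector $\eta$ with no zero entry. The single relation between $\rho_1,\ldots,\rho_r$ is then given by $\eta\,(L_1\cdots L_{\alpha-1})^{-1}$. Letting $L_1,\ldots,L_{\alpha-1}$ tend to the identity shows that its first entry is nonzero in general, and the claim follows.

The finite linear combinations of the $\xi_i$ form a free module of rank $r$ over $\CC[T,T^{-1}]$, with $T\xi_i=\xi_{i+r}$ and $T\rho_j=\rho_{j+r}$; its fiber at $t$ is the dual of $E_t$. By the claim, $\rho_2,\ldots,\rho_r$ span a saturated submodule of rank $r-1$. Since $\det(M_\rho\,|\,E_T)=0$, this submodule contains $\rho$. So if $\rho\neq0$, it is a nontrivial finite linear combination of the $\rho_j$, $j\in\Z$. Let $j'\leq j''$ be the extreme indices which occur. Then $\rho$ involves $\xi_{j'-k}$ and $\xi_{j''}$, so $j'\geq1$ and $j''\leq0$, which is impossible.\qed

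\medskip
Let $\MM^{\mathrm o}$ be a sufficiently small dense open subset of $\MM$, on which $\Sy_h$ acts regularly and freely. In particular we require that Lemmas \ref{fact} and \ref{lin} apply to all $M\in\MM^{\mathrm o}$, and Lemma \ref{ech} to any two consecutive factors in any factorization of $M$. Let $B^{(k)}$ be the $k$-th symmetric product of $B$, and
\[\tilde W:=\bigl\{(M,p,D)\in\MM^{\mathrm o}\times\GG\times B^{(k)}\ \big|\ p_j^{m_j}M_0(j)=1\ \mbox{ for all }j,\ \ \varphi_*D=\mbox{divisor of the roots of }M\bigr\}\,.\]
The formula
\[\bigl((v^{(1)},b_1),\ldots,(v^{(k)},b_k)\bigr)\longmapsto\Bigl(L(u^{(1)})\cdots L(u^{(k)})\,,\ \prod_\alpha v^{(\alpha)},\ \sum_\alpha b_\alpha\Bigr)\ ,\qquad u^{(\alpha)}:=(v^{(\alpha)})^m\ ,\]
defines a morphism $\Psi$ from a dense open subset $U$ of $Y^k$ to $\tilde W$. It is surjective by Lemma \ref{fact}, so $\tilde W$ is irreducible; we may assume that $\Psi$ is finite and \'etale. The group $G$ acts on $\tilde W$ by multiplication on $p$. The group $\Sy_h$ acts through its action on $M$ and by permuting $p_1,\ldots,p_h$. We put $W:=\tilde W/\Sy_h$.

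\begin{lem}\label{uni}
If $k\geq\lambda+g$, the variety $W$ is uniruled.
\end{lem}
\pr Let $(M,p,D)\in\tilde W$, and let $\Lambda=0$ be the equation of the hyperplane of Lemma \ref{lin}. By Riemann-Roch we have $N:=\dim|D|\geq\lambda$. For $f\in H^0(B,\O(D))$, the norm $\Nm f$ is a section of $\O_{\P^1}(k)$ with divisor $\varphi_*\operatorname{div}f$, and is homogeneous of degree $d$ in $f$. We view it as a polynomial in $T^{-1}$. With suitable trivializations of $\O(D)$ at the poles $b$ of $\varphi$, its constant term is $\prod f(b)^{o_b}$. We introduce new variables $q_1,\ldots,q_h$, and put
\[\theta(f):=\prod_bf(b)^{ec_b-o_b}\ ,\quad q_0:=\prod_bf(b)^{c_b}\ ,\quad q(Z):=\sum_{i=0}^hq_iZ^i\ ,\quad q^\sharp(Z^e):=\prod_{\zeta\in\mu_e}q(\zeta Z)\ .\]
The polynomials $\theta(f)\Nm f$ and $q^\sharp(S)$ both have constant term $q_0^e$. The equation
\begin{equation}\label{fano}
\Lambda\bigl(\theta(f)\Nm f\,,\,q^\sharp\bigr)=0
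\end{equation}
has degree $e\lambda$ on the weighted projective space $\P(1^{N+1},\lambda^{e-1})$ with coordinates $(f,q_1,\ldots,q_h)$. Let $o$ be the point where $\operatorname{div}f=D$ and $q=q_0\prod_{j\leq h}(1-p_jZ)$. By \eqref{det}, the pair $(\theta(f)\Nm f,q^\sharp)$ at $o$ is a nonzero multiple of $\delta(\rho_1)$, where $\rho_1$ is the first row of $M$. So $o$ satisfies \eqref{fano}.

A general hypersurface of degree $e\lambda$ has quotient singularities, and its canonical sheaf is $\O(\lambda-N-1)$, which is anti-ample. It is therefore uniruled \cite{MM}. By specialization, \emph{every} hypersurface of degree $e\lambda$ contains a rational curve through each of its points. So there is an irreducible rational curve $\Gamma$ through $o$ on which \eqref{fano} holds.

For $(f,q)$ in a neighborhood of $o$ in $\Gamma$, let $\rho:=\delta^{-1}(\theta(f)\Nm f,q^\sharp)$, and let $M'\in\MM'$ be obtained from $M$ by replacing the first row by $\rho/\rho(\un)$. The divisor of the roots of $M'$ is $\varphi_*\operatorname{div}f$, and the eigenvalues of $C(M')$ are the $e$-th powers of the roots of $q$. If $(f,q)$ is close to $o$, (ii) provides a point $(M'',p'',\operatorname{div}f)$ of $\tilde W$, close to $(M,p,D)$, such that
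\[M''\mbox{ is a conjugate of }M'\ ,\qquad q=q_0\prod_{j\leq h}(1-p''_jZ)\ ,\qquad p''_j=p_j\ \mbox{ for }j>h\ .\]
By (i), these algebraic conditions determine the point up to the action of $\Sy_h$. They define therefore a rational map $\Gamma\dashrightarrow W$. It is not constant, since $\operatorname{div}f$ and $p''$ determine $(f,q)$, and the closure of its image contains the class of $(M,p,D)$.\qed

\begin{lem}\label{van}
If $W$ is uniruled, then $\lr{y_1}\wedge\cdots\wedge\lr{y_k}=0$ for all $y_1,\ldots,y_k$ in $Y$.
\end{lem}
\pr Let $F$ be the endomorphism of $\CH_0(Y^k)$ which maps the class of $(y_1,\ldots,y_k)$ to $\lr{y_1}\wedge\cdots\wedge\lr{y_k}$. We first observe that $F$ is constant on the fibers of $\Psi$. Transposing two terms of an exterior product multiplies it by $(-1)^n$. So by Lemma \ref{ech}, $F$ does not change when two consecutive points $(y,y')$ are replaced by $(\tilde y',\tilde y)$. With such moves we can put $b_1,\ldots,b_k$ in any order, while staying in the same fiber. By Lemma \ref{fact}, two points of a fiber with the same order differ by an element $(\zeta_\alpha)$ of $G^k$ with $\prod\zeta_\alpha=1$, and this does not change $F$ either. Thus $F(z)$ makes sense for $z\in\tilde W$, and $F(\zeta z)=\chi(\zeta)F(z)$ for $\zeta\in G$.

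Next, the general fiber of $W\rightarrow B^{(k)}$ is not uniruled. Indeed the fiber of $\tilde W$ over $\sum b_\alpha$ is birational to the quotient of $\prod Y_{b_\alpha}$ by the kernel of the product $G^k\rightarrow G$. By Lemma \ref{bord}\,$b)$, its smooth projective models carry a nonzero holomorphic form of top degree on which $G$ acts by $\chi$. Since $\chi_1,\ldots,\chi_h$ are distinct, the transforms of this form under $\Sy_h$ belong to distinct characters of $G$. Their sum is thus nonzero, and the fiber of $W$ has $p_g>0$.

It follows that for $z\in\tilde W$ very general, there is a morphism from an open subset of $\P^1$ to $W$, passing through the class of $z$, such that the induced map $\P^1\rightarrow B^{(k)}$ is not constant. Pulling back the finite \'etale covering $U\rightarrow W$ and completing, we get a smooth projective curve $\Sigma$, possibly disconnected, with a finite map to $\P^1$ and a map to $Y^k$. The fibers of $\Sigma\rightarrow\P^1$ are rationally equivalent, so $F$ takes the same value on their images. For the fiber above the class of $z$, this value is $\deg\Psi\cdot\sum_{\sigma\in\Sy_h}F(\sigma z)$.

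Let $b_0$ be a zero of $\varphi$. The image of $\P^1$ meets the ample divisor $b_0+B^{(k-1)}$. Each point of the corresponding fiber of $\Sigma$ has a coordinate in $Y_{b_0}$, so it is killed by $F$ (Lemma \ref{bord}\,$a)$). Hence $\sum_\sigma F(\sigma z)=0$. The same holds for $\zeta z$, so that
\[\sum_{\sigma\in\Sy_h}\chi(\sigma(\zeta))\,F(\sigma z)=0\qquad\mbox{for all }\zeta\in G\ .\]
The characters $\chi\circ\sigma$ are distinct, hence $F(z)=0$. Thus $F$ kills the very general point of $Y^k$, and by specialization every point.\qed

\begin{lem}\label{pg}
We have $p_g(X)\geq\lambda+g-1$.
\end{lem}
\pr We view the $x_{a,i}$ as homogeneous coordinates on $P:=\prod\P^{e_a-1}$, and put $l_a:=\frac1{e_a}\sum_ix_{a,i}$. Then $X$ is birational to the hypersurface $\Theta=1$ in $P\times B$, where $\Theta:=\varphi^{-1}\prod x_{a,i}\prod l_a^{-e_a}$. Let $\Omega$ be an invariant volume form on the torus of $P$. The space $H^0(B,K_B(\sum c_bb))$ has dimension $\lambda+g-1$. We show that for $\alpha$ in this space, the residue $\omega$ of $\Omega\wedge\alpha/(\Theta-1)$ is holomorphic on $X$.

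The zeros of the $x_{a,i}$ and the $l_a$, together with the fibers over the zeros and poles of $\varphi$, form a normal crossing divisor $\Delta$. Outside $\Delta$ our hypersurface can be singular only where $x_{a,i}=l_a$ for all $a,i$. Such a singularity has the form $z_1^2+\ldots+z_r^2=s^j$, so it is canonical, and $\omega$ is regular on a resolution.

Near a point of $\Delta$, we can choose analytic equations for the components of $\Delta$ in which $\Theta$ is a monomial. We still denote them by $x_{a,i}$, $l_a$, and $s$ for the fiber; only the components through the point are taken into account. Each branch of $\{\Theta=1\}$ is then toric, up to a smooth factor. On it $\omega$ is a holomorphic multiple of the product of a logarithmic volume form by $s^{\epsilon}\prod l_a$, with $\epsilon=1$ at a zero of $\varphi$ and $\epsilon=1-c_b$ at a pole $b$. So it suffices to check that $w(s^\epsilon\prod l_a)>0$ for each nonzero system of weights $w\geq0$ with $w(\Theta)=0$. If $b$ is a pole and $w(s)>0$, we have $e\sum w(l_a)\geq o_b\,w(s)$, hence
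\[w\bigl(s^\epsilon{\textstyle\prod}\, l_a\bigr)\geq(1-c_b+o_b/e)\,w(s)>0\ .\]
In the other cases $w(s^\epsilon\prod l_a)\geq0$, and equality would force $w(s)=w(l_a)=0$, then $w=0$.\qed

\medskip
\noindent\emph{Proof of the Theorem}: Let $k>p_g(X)$. Then $k\geq\lambda+g$ by Lemma \ref{pg}, so $W$ is uniruled by Lemma \ref{uni}. By Lemma \ref{van} the exterior product of any $k$ elements of $A(Y)^\chi$ is zero. By Lemma \ref{red}\,$b)$ the same holds for $A(X)$, with complex coefficients. With integral coefficients, this means that $a_1\wedge\cdots\wedge a_k$ is torsion. This cycle has degree $0$ and trivial Albanese class (for $k=1$, because $A(X)$ is divisible and so has no nonzero finite quotient, while being torsion forces $\operatorname{Alb}X=0$, the curve $B$ being then rational). The Albanese map is injective on torsion $0$-cycles \cite{R}, and the Theorem follows.\qed

\medskip
\section{Complements}

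\begin{cor}
For $k\geq\lambda+g$, the Hodge substructure $\bigwedge^kH^r(X,\Q)$ of $H^{kr}(X^k,\Q)$ is supported on a divisor. In particular $p_g(X)=\lambda+g-1$, and the generalized Hodge conjecture in coniveau $1$ holds for all exterior powers of $H^r(X,\Q)$.
\end{cor}
\pr Let $\Sigma\subset X$ be an irreducible curve of degree $\nu>0$ over $B$, and let $\varpi:=[\Delta_X]-\frac1\nu[X\times_B\Sigma]$. This correspondence maps $\CH_0(X)\otimes\Q$ to $A(X)\otimes\Q$. By Lemmas \ref{red}, \ref{uni} and \ref{van}, the correspondence $\Gamma:=\sum_\sigma\sgn(\sigma)^{r+1}\,\sigma\circ\varpi^{\times k}$ kills $\CH_0(X^k)\otimes\Q$. Hence it is rationally equivalent to a cycle supported on $\mathscr D\times X^k$ for some divisor $\mathscr D$ \cite{BlS}, and the image of $\Gamma^*$ is supported on $\mathscr D$. On $H^r(X,\Q)$, the map $\varpi^*$ is the identity, modulo the class of a fiber if $r=2$. So, up to classes supported on a divisor, $\Gamma^*$ acts on $H^r(X,\Q)^{\otimes k}$ as the antisymmetrizer. This gives the first assertion. It implies $\bigwedge^kH^{r,0}(X)=0$, and the rest follows from Lemma \ref{pg}.\qed

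\medskip
The same argument shows that the bound $k>p_g(X)$ in the Theorem is optimal. For $B=\P^1$ and $\lambda=2$ we have $p_g(X)=1$, and the Theorem reads $a\times a'=(-1)^r\,a'\times a$ for all $0$-cycles $a,a'$ of degree $0$. Calabi-Yau threefolds of this kind, fibered in mirror quartics, are studied in \cite{DHNT}.

\medskip
The method applies also to the varieties $Y$, with arbitrary exponents.

\begin{cor}
Let $r\geq2$ and $m_1,\ldots,m_r\geq2$. Assume that $\varphi$ is unramified over $1$ and $\infty$, and let $Y\rightarrow B$ be a smooth projective model of the hypersurface $\prod(1-v_j^{m_j})=\varphi(b)$. For $k>p_g(Y)$ and $a_1,\ldots,a_k\in A(Y)$, we have $a_1\wedge\cdots\wedge a_k=0$ in $\CH_0(Y^k)$.
\end{cor}
\pr If $d=1$, $Y$ is rational; assume $d\geq2$. Lemma \ref{red}\,$a)$ and Lemmas \ref{bord} to \ref{lin} hold, with the same proofs, for any $m$, any regular $\chi$, and $h=1$; so does Lemma \ref{van}. Here $\MM'=\MM$ and $W=\tilde W$. Let $k\geq d+g$. In the proof of Lemma \ref{uni} we keep $p$ fixed, and replace \eqref{fano} by
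\[\Lambda\Bigl(\Nm f\,,\ (1-p_1^{m_1}S)\prod_bf(b)\Bigr)=0\ .\]
This equation has degree $d\leq N$ on $|D|=\P^N$, so it holds on a rational curve through $D$. As before $W$ is uniruled, and the exterior product of $d+g$ elements of $A(Y)^\chi$ is zero.

The hypothesis on $\varphi$ implies that all the singularities of $Y_0$ are of the type described in the proof of Lemma \ref{bord}. The adjunction formula then gives $p_g(Y)\geq(d+g-1)\prod(m_j-1)$. There are $\prod(m_j-1)$ regular characters, so among $k>p_g(Y)$ eigenvectors of $G$ in $A(Y)\otimes\CC$, at least $d+g$ have the same character. Their exterior product is zero, and we conclude by \cite{R}.\qed

\medskip
These varieties are of general type if all $m_j\geq3$ and $d+2g\geq3$. For $r=2$ they are surfaces fibered in curves of genus $(m_1-1)(m_2-1)$.

Our proof depends on the hypergeometric nature of the fibers, through the operators $L(u)$. It does not settle Voisin's conjecture for other varieties, such as a general quintic threefold.

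\bigskip
\end{document}
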